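\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Explicit Dynamic Coloring of Sparse Graphs in Constant Time,\\
and the Cube-Root Threshold for Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study explicit vertex colorings of an $n$-vertex graph of arboricity $\alpha$ under edge insertions and deletions chosen by an oblivious adversary. Henzinger, Neumann and Wiese maintain $O(\alpha\log n)$ colors with expected amortized update time $O(\log^2 n)$. We reduce both the number of colors and the time.

Given an upper bound $\alpha$, we maintain $O(\sqrt{\alpha\log n}+\alpha\log\log n)$ colors with \emph{constant} expected amortized update time. For every fixed $\alpha$ we go polynomially below $\sqrt{\log n}$, still in constant time. In particular, $O((\log n\log\log n)^{1/3})$ colors suffice for forests. With update time $O(\log^2 n)$, our general bound holds for the current arboricity.

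We also prove lower bounds for all randomized algorithms with polylogarithmic update time. Forests require $\Omega((\log n)^{1/3})$ colors, and our general bound is optimal up to a constant factor for $(\log n)^{1/3}\le\alpha\le 2^{(\log n)^{1-\delta}}$.
\end{abstract}

\section{Introduction}

A coloring of a graph is \emph{proper} if the endpoints of every edge have different colors. If the edges can be split into $\alpha$ forests, then a greedy algorithm finds a proper coloring with $2\alpha$ colors. The least such $\alpha$ is the \emph{arboricity}. In the dynamic problem, edges are inserted and deleted one at a time, and the coloring must be proper after each update. It is \emph{explicit} if the color of every vertex is kept in an array.

For explicit colorings, the number of colors has to grow with the number $n$ of vertices. Barba et al.~\cite{barba} showed that coloring a forest with a constant number $c$ of colors takes $\Omega(n^{2/(c(c-1))})$ recolorings per update, against an adversary that inspects the colors. Solomon and Wein~\cite{sw} obtained $O(\alpha\log^2n)$ colors with constant expected amortized update time, where $\alpha$ bounds the arboricity at all times. Henzinger, Neumann and Wiese~\cite[Theorem~1]{hnw} obtained $O(\alpha\log n)$ colors with expected amortized update time $O(\log^2 n)$. Their coloring is \emph{adaptive}: $\alpha$ is the arboricity of the current graph.

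Later work on explicit colorings has concentrated on the running time. There are parallel versions~\cite{liu}, worst-case versions~\cite{gk,blelloch}, and a version with $O(\log n)$ amortized work~\cite{deman}. By contrast, $O(\alpha)$ colors are known to suffice if colors are computed only when queried~\cite{gg}. This leaves two questions.

\begin{question}\label{q:colors}
How many colors does an explicit coloring with polylogarithmic update time need?
\end{question}

\begin{question}\label{q:time}
Is the same number of colors achievable with constant update time?
\end{question}

\subsection{Our Contributions}

We answer both questions for a wide range of $\alpha$, and for forests up to a factor $(\log\log n)^{1/3}$. As in~\cite{hnw}, the update sequence is fixed before the algorithm draws its random bits. Our colorings are always proper and always obey the stated bounds. Only the running time is random.

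\textbf{Constant update time.}
Our first result holds for every arboricity.

\begin{thm}\label{thm:general}
Given an upper bound $\alpha$ on the arboricity, one can maintain an explicit coloring with $O(\sqrt{\alpha\log n}+\alpha\log\log n)$ colors and expected amortized update time $O(1)$.
\end{thm}

The fastest known algorithms for orienting the edges with outdegree $O(\alpha)$ take superconstant time, so we avoid maintaining such an orientation of the whole graph. We orient only the few edges whose endpoints have similar random signatures. A small set of vertices for which this fails is handed to a slower data structure.

\textbf{Constant arboricity.}
For fixed $\alpha$, the square root is not the right answer.

\begin{thm}\label{thm:fixed}
Fix $\alpha\ge1$ and let $\gamma=(2^\alpha-1)/(2^{\alpha+1}-1)<1/2$. For graphs whose arboricity never exceeds $\alpha$, one can maintain an explicit coloring with $O((\log n\log\log n)^{\gamma})$ colors and expected amortized update time $O(1)$.
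\end{thm}

The exponent is $1/3$ for forests and $7/15$ for planar graphs. The idea is that $O(\ell)$ colors buy a time budget of $2^\ell$ per update for the vertices they leave uncolored. A deterministic algorithm then converts this budget into a smaller palette.

Both theorems can be made adaptive within the update time of~\cite{hnw}.

\begin{cor}\label{cor:adaptive}
With expected amortized update time $O(\log^2n)$, one can maintain an explicit coloring with $O(\sqrt{\alpha\log n}+\alpha\log\log n)$ colors, where $\alpha$ is the current arboricity. For any constant $a$, one can also ensure that $O((\log n)^{1/2-\delta})$ colors are used whenever $\alpha\le a$, where $\delta=\delta(a)>0$.
\end{cor}

\textbf{Lower bounds.}
An algorithm has \emph{recourse} $r$ if, on every fixed sequence of $m$ updates, it changes at most $rm$ vertex colors in expectation. Update time $T$ implies recourse $O(T)$.

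\begin{thm}\label{thm:lower}
Suppose a randomized algorithm with recourse $\polylog n$ maintains an explicit $c$-coloring of graphs of arboricity at most $\alpha$.
\begin{enumerate}
\item[(i)] If $1\le\alpha\le\log n$, then $c=\Omega((\alpha^2\log n)^{1/3})$.
\item[(ii)] If $(\log n)^{1/3}\le\alpha\le2^{(\log n)^{1-\delta}}$ for a fixed $\delta\in(0,1)$, then $c=\Omega(\sqrt{\alpha\log n}+\alpha\log\log n)$.
\end{enumerate}
\end{thm}

Thus Theorem~\ref{thm:general} is optimal in both colors and time throughout the range of (ii), and the optimal number of colors for forests is $(\log n)^{1/3+o(1)}$. We do not determine the optimum for $2\le\alpha<(\log n)^{1/3}$ or above the range of (ii). We also do not obtain adaptivity and constant time together. Appendix~\ref{sec:related} discusses further related work.

\section{Orientations and Signatures}\label{sec:tools}

We assume that $n$ is sufficiently large and write $\lambda=\lceil\log\log n\rceil$ and $[q]=\{1,\dots,q\}$. Logarithms are binary. We use a word RAM with $\Theta(\log n)$-bit words and locate edges by hashing. The graph starts with no edges, and we allow $n\polylog n$ preprocessing time. Expected amortized update time $T$ means that every fixed sequence of $m$ updates takes expected time $O(Tm)$.

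We often pass a derived graph to another data structure. We then pass only the net change caused by an update, deletions first. A flip counts as the deletion of one arc and the insertion of another. Hence bounds on arboricity and outdegree, as well as acyclicity, also hold in all intermediate states.

\textbf{Orientations.}
We use three known results. In each, the time also bounds the number of flips.

\begin{lem}\label{lem:orient}
Suppose the arboricity never exceeds $\alpha$. Deterministic algorithms maintain
\begin{enumerate}
\item[(a)] an orientation with outdegree $O(\alpha\log n)$ in amortized time $O(1)$~\cite{kowalik,htz};
\item[(b)] an orientation with outdegree $9\alpha$ in amortized time $O(\log\log n)$~\cite[Theorem~1]{loglog};
\item[(c)] an acyclic orientation with outdegree at most a constant times the current arboricity in amortized time $O(\log^2n)$, without knowing $\alpha$~\cite[Section~2]{hnw}.
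\end{enumerate}
\end{lem}

In (c), edges point from lower to higher levels of the level data structure. We make the orientation acyclic by breaking ties within a level by vertex number.

\textbf{Signatures.}
The following is a variant of the random palettes of Ghaffari and Koo~\cite{gk}. Each vertex $v$ independently draws a uniform \emph{signature} $x(v)\in[q]^\ell$. An edge $\{u,v\}$ has a \emph{conflict at $i$} if $x_i(u)=x_i(v)$.

Consider an orientation with outdegree at most $d$ that does not depend on the signatures, and let $q=2d$. A vertex $u$ is \emph{blocked} if, for every $i\in[\ell]$, one of its out-arcs has a conflict at $i$. Otherwise $u$ picks a coordinate $i$ without such a conflict and takes the color $(i,x_i(u))$. This properly colors the unblocked vertices with $2d\ell$ colors. With one counter per vertex and coordinate, an arc change takes time $O(\ell)$. The coordinates are independent, so
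\begin{equation}\label{eq:blocked}
\Pr[u\text{ is blocked}\mid\text{the signatures of the other vertices}]\le2^{-\ell}.
\end{equation}

\begin{lem}\label{lem:filter}
Fix $\alpha$ and let $\ell\le\log n$. Suppose a deterministic data structure $\A$ maintains an explicit $c$-coloring of graphs of arboricity at most $\alpha$ in amortized time $2^\ell\polylog n$. Then $c+O(\ell)$ colors can be maintained in expected amortized time $\polylog n$.
\end{lem}
\begin{proof}
Use signatures with the orientation of Lemma~\ref{lem:orient}(b). Run $\A$ on the subgraph $H$ formed by the out-edges of blocked vertices, and let blocked vertices take their colors from $\A$, in a separate palette. Every edge between two blocked vertices is in $H$, so the coloring is proper.

Changing an out-arc of $u$ changes $H$ only if $u$ is blocked before or after the change, and then only in $O(1)$ edges. By~\eqref{eq:blocked}, each arc change causes $O(2^{-\ell})$ updates to $H$ in expectation.
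\end{proof}

\section{Explicit Coloring for General Arboricity}\label{sec:general}

We first obtain the palette of Theorem~\ref{thm:general} in polylogarithmic time. The observation is that directed paths of blocked vertices are short, so a blocked vertex can be colored by its depth.

\textbf{Initialization.}
We use the acyclic orientation of Lemma~\ref{lem:orient}(c), with outdegree at most $d=O(\alpha)$, and signatures with
$\ell=\max\{2\lambda,\lceil\sqrt{(\log n)/d}\,\rceil\}$.
Each vertex also draws a uniform $y(v)\in[P]$, where $P=\lceil d/\log n\rceil$. An arc $(u,v)$ is \emph{internal} if $y(u)=y(v)$. It is \emph{live} if it is internal and $u$ is blocked.

Let $h(v)$ be the largest number of arcs on a path of live arcs ending at $v$. A blocked vertex $v$ takes the color $(y(v),h(v))$, in a separate palette. Each vertex stores a list of its internal out-arcs and a search tree with the $h$-values of the tails of its live in-arcs.

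\textbf{Updates.}
Suppose an out-arc of $u$ changes. Only internal out-arcs of $u$ can change their liveness. We explore these arcs and all live arcs reachable from them, and recompute $h$ on the explored subgraph in topological order.

Let $k=\lceil10(\log n)/\ell\rceil$. While some vertex has $h(v)\ge k$, we keep the data structure running but output a greedy $2\alpha$-coloring, recomputed after each update. When this ceases, we copy all colors back.

\textbf{Analysis.}

\begin{lem}\label{lem:general}
This data structure maintains an explicit coloring with $O(\sqrt{\alpha\log n}+\alpha\lambda)$ colors in expected amortized time $O(\log^4n)$.
\end{lem}
\begin{proof}
If $(u,v)$ is an arc between blocked vertices with $y(u)=y(v)$, then it is live and $h(v)>h(u)$. So the coloring is proper. The number of colors is
$2d\ell+Pk=O(d\ell+(\log n)/\ell)$,
which is the claimed bound.

Fix a time, and expose the signatures in reverse topological order. Whether $u$ is blocked is decided when $x(u)$ is exposed. By~\eqref{eq:blocked}, any $j$ given vertices are therefore all blocked with probability at most $2^{-\ell j}$. A given path of $j$ arcs is internal with probability $P^{-j}$, independently. Hence the expected number of live paths of $j$ arcs starting at a given vertex is at most $\theta^j$, where
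\[
\theta=d\,2^{-\ell}/P\le2^{-\ell}\log n\le2^{-\ell/2}.
\]
Some vertex has $h(v)\ge k$ with probability at most $n\theta^k\le n^{-4}$. The $O(n^2)$-time fallback thus costs $o(1)$ per update in expectation.

By the same count, an arc change explores at most $(d/P)\sum_{j\ge0}\theta^j=O(\log n)$ arcs in expectation. Each takes time $O(\log n)$, and there are $O(\log^2n)$ arc changes per update, amortized.
\end{proof}

\section{Explicit Coloring for Constant Arboricity}\label{sec:fixed}

In this section $\alpha$ is fixed. We construct the data structure $\A$ for Lemma~\ref{lem:filter}.

\begin{lem}\label{lem:det}
Let $(\log n)^{1/4}\le\ell\le(\log n)^{1/2}$ be an integer and let $\Lambda=\lambda(\log n)/\ell$. There is a deterministic data structure that maintains an explicit coloring with $O(\Lambda^{1-2^{-\alpha}})$ colors in amortized time $2^\ell\polylog n$.
\end{lem}

The exponent depends on the exact outdegree, so we first split off a graph of small degree. The next lemma is proved in Appendix~\ref{sec:omitted}.

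\begin{lem}\label{lem:split}
In deterministic amortized time $O(\log n)$, one can maintain each edge either as an arc or as an undirected \emph{flat} edge, such that every vertex has at most $\alpha$ out-arcs and $O(\log n)$ flat edges.
\end{lem}

For the rest of the section, ``arc'' refers to this partial orientation.

\textbf{Ranks.}
We use a one-sided form of the level data structure of~\cite{bhnt,hnw}.

\begin{lem}\label{lem:ranks}
Let $\Delta\ge8\alpha$. In amortized time $\polylog n$ per arc change, one can maintain integer ranks $0\le\rho(v)\le(\log n)/\log(\Delta/2\alpha)$ such that each vertex has at most $\Delta$ in-neighbors of its own rank. Any $m$ arc changes cause $O(m(\log n)/\Delta)$ rank changes.
\end{lem}
\begin{proof}
Let $A_0=V$. For $i\ge0$, each vertex counts its in-neighbors in $A_i$. It enters $A_{i+1}$ when this count exceeds $\Delta$ and leaves $A_{i+1}$ when the count falls below $\Delta/2$. We update the sets in increasing order of $i$. Since outdegrees are at most $\alpha$, we have $|A_{i+1}|\le(2\alpha/\Delta)|A_i|$.

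Let $\rho(v)=\min\{i:v\notin A_{i+1}\}$. Then $v\in A_{\rho(v)}$, which gives the bound on the ranks. In-neighbors of the same rank also lie in $A_{\rho(v)}$, and there are at most $\Delta$ of them because $v\notin A_{\rho(v)+1}$.

Let $T_i$ be the total number of entries into and exits from $A_i$. Each of these events requires at least $\Delta/2$ new changes to the relevant counter. So $T_0=0$ and $T_{i+1}\le(2/\Delta)(m+\alpha T_i)$, which gives $T_i\le3m/\Delta$. Summing over the $O(\log n)$ sets bounds the rank changes and the time.
\end{proof}

\textbf{Initialization.}
For $i\in[\alpha]$ let $b_i=\lceil\Lambda^{2^{i-1-\alpha}}/\lambda\rceil$. For each $j=0,\dots,b_\alpha$ we maintain ranks $\rho_j$ with threshold $\Delta_j=8\alpha2^{j\ell}$. Each vertex keeps its in-neighbors in lists indexed by $j$ and the value of $\rho_j$.

An edge is \emph{light} if it is flat, or if it is an arc whose endpoints have the same $\rho_0$. The light graph has maximum degree $O(\log n)$. We orient it using Lemma~\ref{lem:orient}(b) and give the out-edges of each vertex distinct numbers in $[9\alpha]$. The edges with a given number form a graph of outdegree one. The Cole--Vishkin algorithm~\cite{cv,gps} properly $6$-colors such a graph, and the color of $v$ depends only on the first $O(\log^*n)$ vertices of the path leaving $v$. The tuple of these colors is a proper $O(1)$-coloring $\psi$ of the light graph.

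\textbf{Colors.}
Let $(u,v)$ be an arc that is not light, and let $b\in\{b_1,\dots,b_\alpha\}$. The arc is \emph{$b$-long} if $\rho_b(u)\ne\rho_b(v)$. Otherwise, let $j<b$ be the largest index with $\rho_j(u)\ne\rho_j(v)$, which exists because the arc is not light. Let $p$ be the first bit position at which these two ranks differ. In the manner of~\cite{cv}, the \emph{$b$-label} of the arc is
\[
(j,\ p,\ \text{bit $p$ of }\rho_j(u)).
\]

The \emph{word} of $u$ is defined as follows. Let $X$ be the set of out-arcs of $u$ that are not light. For $i=1,2,\dots$, as long as $X\neq\emptyset$:
\begin{itemize}
\item If all arcs in $X$ are $b_i$-long, write $\rho_{b_i}(u)$ and stop.
\item Otherwise, among the arcs in $X$ that are not $b_i$-long, remove the one whose head has the smallest number, and write its $b_i$-label.
\end{itemize}
The word has at most $\alpha$ symbols. The color of $u$ is its word together with $\psi(u)$.

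\textbf{Updates.}
We update the partial orientation, the ranks and $\psi$. We recompute the word of every vertex whose out-arcs or ranks changed. When $\rho_j(v)$ changes, we also \emph{revisit} each in-neighbor $u$ of $v$ for which
\begin{itemize}
\item $\rho_j(u)=\rho_j(v)$ before or after the change, or
\item $j<b_\alpha$ and $\rho_{j+1}(u)=\rho_{j+1}(v)$.
\end{itemize}
Revisiting $u$ means recomputing which of its out-arcs are light, and then its word.

\textbf{Analysis.}

\begin{lem}\label{lem:words}
The coloring is proper and uses $O(\Lambda^{1-2^{-\alpha}})$ colors.
\end{lem}
\begin{proof}
Light edges are properly colored by $\psi$. Suppose an arc $(u,v)$ is not light and $u,v$ have the same word. If the arc was removed from $X$ with label $(j,p,\beta)$, then bit $p$ of $\rho_j(v)$ differs from $\beta$. But the same label in the word of $v$ says that this bit equals $\beta$. If the arc was never removed, then it is $b_i$-long, where $i$ is the length of the word. The words then end in the different ranks $\rho_{b_i}(u)$ and $\rho_{b_i}(v)$. Both cases are contradictory.

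Since $\Lambda^{2^{-\alpha}}\ge\lambda$, we have $b_i\lambda=\Theta(\Lambda^{2^{i-1-\alpha}})$. There are $O(b_i\lambda)$ possible $b_i$-labels, so there are $O(\Lambda^{(2^i-1)2^{-\alpha}})$ sequences of $i$ labels. For $i\le\alpha$ this is within the bound. For $i<\alpha$, the sequence may be followed by one of
\[
O\Bigl(\frac{\log n}{b_{i+1}\ell}\Bigr)=O(\Lambda^{1-2^{i-\alpha}})
\]
ranks. The product is again $O(\Lambda^{1-2^{-\alpha}})$.
\end{proof}

\begin{lem}\label{lem:wordtime}
The update procedure keeps all words correct and takes amortized time $2^\ell\polylog n$.
\end{lem}
\begin{proof}
Consider a vertex $u$ whose word is not recomputed, and an arc $(u,v)$. The ranks of $u$ are unchanged. By the first revisiting rule, the arc did not become or cease to be light.

Fix $b$, and let $j\le b$ be the largest index for which $\rho_j(v)$ changed, if there is one. If $j=b$, the first rule shows that the arc is $b$-long both before and after. If $j<b$, the second rule gives $\rho_{j+1}(u)\ne\rho_{j+1}(v)$. Then whether the arc is $b$-long, and its $b$-label, are determined by ranks with indices in $(j,b]$, and these are unchanged. So the word of $u$ is still correct.

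Over $m$ updates, $\rho_j$ changes $O(m(\log^2n)/\Delta_j)$ times. By Lemma~\ref{lem:ranks}, each change causes $O(2^\ell\Delta_j)$ revisits, each taking polylogarithmic time. There are $O(\log n)$ indices $j$, so the total time is $m2^\ell\polylog n$.

The light graph changes $m\polylog n$ times, since $\Delta_0=O(1)$, and so does its orientation. Each change affects $\psi$ only within distance $O(\log^*n)$ in the light graph. It therefore takes time $(\log n)^{O(\log^*n)}\le2^\ell$.
\end{proof}

Lemmas~\ref{lem:words} and~\ref{lem:wordtime} prove Lemma~\ref{lem:det}.

\section{Constant Update Time}\label{sec:constant}

We now show that a few additional colors reduce any polylogarithmic update time to a constant.

\begin{lem}\label{lem:constant}
Suppose a data structure $\A$ maintains an explicit $c$-coloring of graphs of arboricity at most $\alpha$ in expected amortized time $T$, where $1\le T\le\polylog n$. Then $c+O(\alpha\lambda+\lambda^3)$ colors can be maintained in expected amortized time $O(1)$.
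\end{lem}

We apply the reset rule of Brodal and Fagerberg~\cite{bf} to the conflicts between signatures. For some signatures this rule does not terminate, so a vertex that is reset too often is temporarily handed to $\A$.

\textbf{Initialization.}
Let $R=\lceil T\log^2n\rceil$ and $\ell=8\lceil\log R\rceil=\Theta(\lambda)$. Let $q$ be the least power of two with $q\ge400\alpha+\ell^2$, and draw signatures from $[q]^\ell$. The multigraph $M$ has one edge with label $i$ for each edge of the graph and each coordinate $i$ at which that edge has a conflict. We maintain an orientation of $M$.

We also maintain the \emph{coarse} orientation of the graph given by Lemma~\ref{lem:orient}(a). Let $D=\Theta(\alpha\log n)$ be its outdegree bound. Each vertex is \emph{regular} or \emph{exceptional}, and initially regular. We run $\A$ on the subgraph $H$ formed by the coarse out-edges of exceptional vertices.

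After each update, every regular vertex $u$ will have fewer than $\ell$ out-edges in $M$. It takes a color $(i,x_i(u))$ such that none of these edges has label $i$. Exceptional vertices take their colors from $\A$, in a separate palette. Two adjacent regular vertices with color $(i,x)$ would be joined in $M$ by an edge with label $i$, and that edge leaves one of them. Adjacent exceptional vertices are adjacent in $H$. So the coloring is proper, and it uses $c+q\ell=c+O(\alpha\lambda+\lambda^3)$ colors.

\textbf{Updates.}
For each vertex, time is divided into \emph{periods}. An update is processed in four steps.
\begin{enumerate}
\item Update the coarse orientation. If the coarse out-list of $u$ has changed at least $D$ times since the period of $u$ began, start a new period for $u$ and make $u$ regular.
\item Insert or delete the edges of $M$ that belong to the updated edge. Orient new edges arbitrarily.
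\item While a regular vertex $u$ has at least $\ell$ out-edges in $M$, \emph{reset} $u$ by reversing all of them. After every $R$-th reset of $u$, counted over the whole execution, make $u$ exceptional.
\item Pass the changes of $H$ to $\A$ and update the colors.
\end{enumerate}
A vertex is reset at most $R$ times per period, so Step~3 terminates. The periods do not depend on the signatures.

For each vertex we count its out-edges in $M$ by label and keep a list of the labels with count zero. Reversing an edge of $M$, or choosing a color, then takes time $O(1)$.

To find the conflicts of a new edge, let $q'\le q$ be the least power of two with $q'\ge\ell^2$. The residues $x_i(v)\bmod q'$ fit into one word of $O(\lambda\log\lambda)$ bits. An exclusive-or and a lookup in a table of size $n^{o(1)}$ tell us whether the endpoints agree in some residue. This happens with probability at most $1/\ell$, and only then do we compare the full signatures. So Step~2 takes expected time $O(1)$.

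\textbf{Analysis.}
Fix a sequence of $m$ updates, and let $W$ be the total number of edge reversals in Step~3.

\begin{lem}\label{lem:reversals}
$\E[W]=O(m\ell^2/q)$.
\end{lem}
\begin{proof}
For the analysis only, consider the orientation of Lemma~\ref{lem:orient}(b). We call it the \emph{reference}. It is independent of the signatures and creates $O(m\ell)$ arcs in total, by insertions and flips. It also orients $M$. Let $\Phi$ be the number of edges of $M$ that we orient against the reference. An edge of the graph has $\ell/q$ conflicts in expectation. Thus, outside Step~3, $\Phi$ increases by a total of $O(m\ell^2/q)$ in expectation.

Let $z_u$ be the outdegree of $u$ in the reference orientation of $M$. A reset of $u$ that reverses $s\ge\ell$ edges lowers $\Phi$ by at least $s-2z_u$. If $z_u\le\ell/4$, this is at least $s/2$. If $z_u>\ell/4$, then $z_u\le2^{-\ell/4}z_u2^{z_u}\le2^{-\ell/4}(4^{z_u}-1)$. In both cases,
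\[
s/2\le(\text{decrease of }\Phi)+2\cdot2^{-\ell/4}(4^{z_u}-1).
\]
Let $Y$ be the sum, over all vertices $u$ and all periods of $u$, of the maximum of $4^{z_u}-1$ during the period. Since $\Phi$ starts at zero and is nonnegative,
\begin{equation}\label{eq:W}
\E[W]\le O(m\ell^2/q)+4R\,2^{-\ell/4}\,\E[Y].
\end{equation}

Given $x(u)$, the variable $z_u$ at a fixed time is a sum of at most $9\alpha\ell$ independent indicators of mean $1/q$. Hence
\[
\E[4^{z_u}]\le(1+3/q)^{9\alpha\ell}\le2^{\ell/8}.
\]
By the same independence, adding a reference arc out of $u$ increases $4^{z_u}$ by at most
\[
2^{\ell/8}\bigl((1+3/q)^\ell-1\bigr)=O(2^{\ell/8}\ell/q)
\]
in expectation.

The maximum in a period is at most the initial value plus all increases during the period. The first period of each vertex has initial value zero. There are $O(m/D)$ other periods, because the coarse orientation changes $O(m)$ times. Therefore
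\[
\E[Y]=2^{\ell/8}\cdot O(m/D+m\ell^2/q)=2^{\ell/8}\cdot O(m\ell^2/q),
\]
where we used $1/D=O(1/\alpha)=O(\ell^2/q)$. Since $R\le2^{\ell/8}$, the lemma follows from~\eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:constant}]
As $q\ge\ell^2$, Steps 1--3 take expected time $O(m)$. There are at most $W/\ell$ resets, so vertices become exceptional at most $W/(\ell R)$ times. Each time, the vertex causes $O(D)$ updates to $H$ before its period ends. The expected number of updates to $H$ is thus
\[
O\Bigl(\frac{mD\ell}{qR}\Bigr)=O\Bigl(\frac{m\lambda\log n}{R}\Bigr)=O(m/T).
\]
These updates do not depend on the random bits of $\A$. So $\A$ takes expected time $O(m)$, which also pays for copying its colors.
\end{proof}

Theorem~\ref{thm:general} follows from Lemmas~\ref{lem:general} and~\ref{lem:constant}. For Theorem~\ref{thm:fixed}, take $\ell=\lceil(\lambda\log n)^\gamma\rceil$ in Lemma~\ref{lem:det}. Since $(1-\gamma)(1-2^{-\alpha})=\gamma$, it uses $O(\ell)$ colors. Now apply Lemma~\ref{lem:filter} and then Lemma~\ref{lem:constant}.

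\begin{proof}[Proof of Corollary~\ref{cor:adaptive}]
Use the orientation of Lemma~\ref{lem:orient}(c), and let $d(u)$ be the outdegree of $u$. Each vertex has a class $g\ge0$ such that $d(u)\le2^g$, and $d(u)>2^{g-3}$ unless $g=0$. When this fails, its class becomes the least $g\ge0$ with $2d(u)\le2^g$.

Let $G_g$ consist of the out-edges of the vertices of class $g$. Its arboricity is at most $2^{g+1}$. A vertex leaves class $g$ only after $\Omega(2^g)$ changes to its out-list, so each arc change causes $O(1)$ amortized updates to the graphs $G_g$.

Run Theorem~\ref{thm:general} on each $G_g$, with disjoint palettes in increasing order of $g$. Each vertex takes its color from the copy for its class. An edge between two vertices of class $g$ lies in $G_g$, so the coloring is proper. Only classes with $2^g=O(\alpha)$ are occupied, and summing their palette sizes gives the first claim. For the second claim, use Theorem~\ref{thm:fixed} for the constantly many classes that can be occupied when $\alpha\le a$.
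\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $r=\polylog n$ be an integer bound on the recourse. Our update sequences are random but independent of the algorithm's random bits, so the recourse bound holds for them in expectation. We use that a graph has arboricity at most $\alpha$ if, in some vertex order, each vertex has at most $\alpha$ later neighbors.

\subsection{Forests and Small Arboricity}

We follow Barba et al.~\cite{barba} in building trees whose roots see more and more colors on their children. Our adversary cannot see the colors, so it picks the roots at random.

\textbf{Construction.}
Let $s=\lceil\alpha/2\rceil$. We build a forest of \emph{nodes}. Each node is a clique of $s$ vertices, and adjacent nodes are completely joined. The arboricity is at most $2s-1\le\alpha$, and necessarily $c\ge s$. Put
\[
K=\lfloor c/s\rfloor+1,\qquad\eps=8^{-K-1},\qquad Q=2^{K+3}rs^2K,\qquad\theta_K=N_K=1.
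\]
For $k=K-1,\dots,0$, put
\[
D_k=2\cdot4^c\,\theta_{k+1}/\eps,\qquad\theta_k=2QD_k/\eps,\qquad N_k=D_kN_{k+1}.
\]

For $k<K$, a \emph{$k$-phase} acts on a set of $N_k$ roots. It splits them into groups of size $D_k$, picks a uniformly random \emph{center} in each group, and makes the other members of the group children of the center. If $k<K-1$, it then runs $D_k$ independent $(k+1)$-phases on the centers. Finally, it deletes the edges that it inserted.

The whole sequence creates $N_0$ nodes and runs one $0$-phase. It has at most $3s^2KN_0$ updates.

\textbf{Analysis.}
A \emph{$k$-type} of a node is a set of $ks$ colors, each of which appears on at least $\theta_k$ of its children. A set of $N_k$ roots is \emph{$k$-good} if all but at most $8^k\eps N_k$ of them have a $k$-type. The initial roots are $0$-good. No root is $K$-good, because $Ks>c$ and $8^K\eps<1$.

\begin{lem}\label{lem:step}
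Suppose a $k$-phase starts on $k$-good roots. With probability at least $3/4$, the following holds. From the time the centers have received their children until the final deletions of the phase begin, the centers are $(k+1)$-good as long as the phase has caused at most $QN_k$ recolorings.
\end{lem}
\begin{proof}
At the start of the phase, fix a $k$-type for each root that has one. Let $\mu=2^c\theta_{k+1}$. Call a root \emph{poor} if it has no type, or if its type occurs at most $\mu$ times in its group. The fraction of poor roots is at most $8^k\eps+2^c\mu/D_k\le\frac32\,8^k\eps$. By Markov's inequality, with probability at least $3/4$ there are at most $6\cdot8^k\eps N_{k+1}$ poor centers.

Call one of the $N_k$ roots \emph{spoiled} if at least $\theta_k/2$ of the children it had at the start contain a vertex that has since been recolored. There are at most $2QN_k/\theta_k=\eps N_{k+1}$ spoiled roots.

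Consider a group with no spoiled member whose center $v$ is not poor, and let $B$ be the type of $v$. At least $\mu$ new children of $v$ have type $B$. Each of them still sees every color of $B$ on its own children, so it uses $s$ colors outside $B$. At least $\mu2^{-c}=\theta_{k+1}$ of them use the same set of $s$ colors. Each color of $B$ also remains on at least $\theta_k/2\ge\theta_{k+1}$ children of $v$. Hence $v$ has a $(k+1)$-type. At most $(6\cdot8^k+1)\eps N_{k+1}\le8^{k+1}\eps N_{k+1}$ centers are not covered by this argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We claim that, conditioned on any history, a $k$-phase that starts on $k$-good roots causes at least $2^{k-K-1}QN_k$ recolorings in expectation. We use downward induction on $k$.

The claim is immediate if the phase causes more than $QN_k$ recolorings with probability at least $1/4$. By Lemma~\ref{lem:step}, this must be the case for $k=K-1$. Otherwise, the same lemma shows that each of the $D_k$ subphases starts on $(k+1)$-good roots with probability at least $1/2$. The expected number of recolorings is then at least
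\[
D_k\cdot\tfrac12\cdot2^{k-K}QN_{k+1}=2^{k-K-1}QN_k.
\]

For $k=0$ the claim gives $4rs^2KN_0$ recolorings, more than the recourse allows. So the construction does not fit into $n$ vertices, that is, $n<sN_0$. Since $\log D_k=O(K(c+\log r))$ for every $k$,
\[
\log n=O\bigl(K^2(c+\log r)\bigr)=O\bigl((c/\alpha)^2(c+\log\log n)\bigr).
\]
This rules out $c\le\log\log n$, and hence $c^3=\Omega(\alpha^2\log n)$.
\end{proof}

\subsection{Large Arboricity}

Now each vertex will have many parents. A vertex with many children can cheaply take only the colors that few of its children use. We show that these colors are often reserved in the same way by its parents.

\textbf{Construction.}
Let $s=\lfloor\alpha/4\rfloor$ and $K=c/s\ge1$. For an integer $t\ge2$ and an $\eps\in(0,1)$ to be chosen, put
\[
Q=28rst^2,\qquad\theta=\lceil3sQ/\eps\rceil,\qquad D=\lceil4ct\theta/\eps^2\rceil,\qquad N_i=sD^{t+1-i}.
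\]
There are disjoint levels $W_1,\dots,W_t$ with $|W_i|=N_i$, each partitioned into cliques of size $s$. This takes at most $2sD^t$ vertices.

In an \emph{$i$-phase}, each $u\in W_i$ independently draws a set $P(u)$. For every $k>i$, this set contains each vertex of $W_k$ independently with probability $s/(tN_k)$. If $|P(u)|\le3s$, we join $u$ to the vertices of $P(u)$, which become its \emph{parents}. If $i<t$, the phase then runs $D$ independent $(i+1)$-phases. Finally, it deletes the edges that it inserted.

The whole sequence builds the cliques and runs one $1$-phase. It has at most $7stN_1$ updates, and the arboricity is at most $4s\le\alpha$.

\textbf{Lists.}
Pick a uniformly random $t$-phase. Let $\chi$ be the coloring at that moment, and let $\chi_i$ be the coloring at the start of the enclosing $i$-phase. The \emph{list} $S(v)$ of $v\in W_i$ consists of the colors that $\chi_i$ gives to fewer than $\theta$ children of $v$.

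Suppose a rule assigns a color set $Z_i$ to each level, depending only on the lists of levels $i,\dots,t$. A vertex $u\in W_i$ is \emph{trapped} if $|P(u)|\le3s$ and each color of $S(u)\setminus Z_i$ is in the list of some vertex of $P(u)$. Let $f_i$ be the expected fraction of trapped vertices in $W_i$ when all lists are held fixed and the sets $P(u)$ are drawn afresh.

\begin{lem}\label{lem:trapped}
If $2sD^t\le n$, then with positive probability $f_i\le3\eps+|Z_i|/s$ for all $i$.
\end{lem}
\begin{proof}
There are $N_1/N_i$ phases of level $i$, so the enclosing one has at most $7rstN_i$ recolorings in expectation. With probability at least $3/4$, it has at most $QN_i$ recolorings for every $i$. Assume this.

If $u\in W_i$ has $\chi(u)\notin S(u)$, then at least $\theta$ children of $u$ were recolored in the enclosing $i$-phase. Each vertex has at most $3s$ parents, so there are at most $3sQN_i/\theta\le\eps N_i$ such $u$.

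Next suppose $\chi(u)\in S(v)$ for a parent $v\in W_k$ of $u\in W_i$. Then $\chi(u)\ne\chi_k(u)$, or $u$ is one of the at most $c\theta$ children of $v$ with $\chi_k(u)\in S(v)$. The number of such $u$ is at most $\sum_{k>i}(Q+c\theta)N_k\le\eps N_i$.

Every other trapped vertex of $W_i$ has its color in $Z_i$, and each clique contains at most $|Z_i|$ of these. So the trapped fraction is at most $2\eps+|Z_i|/s$.

It remains to compare this fraction with $f_i$. The lists of $W_i$ are determined before the enclosing $i$-phase draws its sets $P(u)$. There are at most $2^{2cN_i/D}\le e^{\eps^2N_i}$ possibilities for the lists of the higher levels. For each possibility, the vertices of $W_i$ are trapped independently. By Hoeffding's inequality and a union bound, the trapped fraction is at least $f_i-\eps$ for all possibilities, except with probability $e^{-\eps^2N_i}\le e^{-4t}$. Summed over $i$, this is less than $1/4$.
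\end{proof}

\begin{lem}\label{lem:cover}
Let $g(z)=-\ln(1-e^{-z})$ and $\tau\ge1/(2Kt)$. There is a rule for choosing the sets $Z_i$ such that, for all lists, there are numbers $\Gamma_i\ge0$ with
\[
f_i\ge\tfrac12e^{-2\Gamma_i}-e^{-s},\qquad
\sum_i\Gamma_i\le4Kt+2c\,g(\tau),\qquad
\sum_i|Z_i|\le c\,\bigl\lceil1+\log(2Kt\tau)\bigr\rceil.
\]
\end{lem}
\begin{proof}
Let $p_i(x)$ be the fraction of the lists of $W_i$ that contain color $x$. Put $w_i(x)=sp_i(x)/t$ and $R_i(x)=\sum_{k>i}w_k(x)$. Call $x$ \emph{common} at $i$ if $p_i(x)\ge1/(2c)$. Say that $x$ \emph{jumps} at $i$ if it is common at $i$ and $w_i(x)>R_i(x)$. Let $Z_i$ consist of the colors that jump at $i$ and have $R_i(x)<\tau$.

Consider the jumps of $x$ in decreasing order of $i$. After the first, $R_i(x)\ge1/(2Kt)$, and every jump more than doubles $R_i(x)$. So $x$ lies in fewer than $2+\log(2Kt\tau)$ of the sets $Z_i$. This gives the third bound.

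Define $\Gamma_i=\sum_xp_i(x)g(R_i(x))$, where $x$ ranges over the colors that are common at $i$ and not in $Z_i$. For $u\in W_i$, color $x$ lies in a list of $P(u)$ with probability at least $1-e^{-R_i(x)}$. These events are increasing in $P(u)$, so they are positively correlated by Harris's inequality~\cite{harris}. All colors of $S(u)\setminus Z_i$ are therefore covered with probability at least
\[
\exp\Bigl(-\sum_{x\in S(u)\setminus Z_i}g(R_i(x))\Bigr).
\]
At least half of the vertices of $W_i$ have only common colors in their lists. Over these vertices, the sum in the exponent has average at most $2\Gamma_i$. Also $\Pr[|P(u)|>3s]\le e^{-s}$ by Chernoff's bound. Jensen's inequality gives the first bound.

For the second bound, fix $x$ and drop it from the notation. If $x$ is common at $i$ but does not jump, then $w_i\le R_i$. Since $g$ is decreasing,
\[
w_i\,g(R_i)\le\int_{R_i}^{R_i+w_i}g(z/2)\,dz.
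\]
These intervals have disjoint interiors, and $\int_0^\infty g(z/2)\,dz=\pi^2/3<4$. So such levels contribute at most $4t/s$ to $\sum_i\Gamma_i$.

Now let $i$ be the lowest level at which $x$ jumps, if there is one. The $w$-values of all its jumps sum to at most $R_i+w_i<2w_i\le2s/t$, so their $p$-values sum to at most $2$. The jumps with $R_k\ge\tau$ thus contribute at most $2g(\tau)$. Summing over the $c$ colors completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
First suppose $K\le(\delta/120)\ln\log n$. Choose
\[
t=\lceil(\log n)^{\delta/2}\rceil,\qquad\tau=\ln(2c),\qquad\eps=e^{-30K}/16.
\]
Then $\log(2sD^t)=O(t(\log\alpha+\lambda))=o(\log n)$, so the construction fits.

As $g(\tau)\le1/c$, Lemma~\ref{lem:cover} gives $\sum_i\Gamma_i\le5Kt$ and $\sum_i|Z_i|=O(c\lambda)$. Some level therefore has $\Gamma_i\le15K$ and $|Z_i|=O(c\lambda/t)$. Since $s=\Omega((\log n)^{1/3})$, this level has $f_i\ge8\eps-e^{-s}\ge4\eps$. Lemma~\ref{lem:trapped} yields $\eps=O(K\lambda/t)$, which contradicts $\eps\ge(\log n)^{-\delta/4}/16$. Hence $K=\Omega(\lambda)$, that is, $c=\Omega(\alpha\log\log n)$.

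Next suppose $c\le\eta\sqrt{\alpha\log n}$ for a sufficiently small constant $\eta>0$. Since $c\ge s$, both $\alpha$ and $c$ are $O(\log n)$. Choose $t=4c$ and $\tau=1/(2Kt)$. Then $g(\tau)\le\ln(4Kt)=O(\lambda)=O(K)$, so Lemma~\ref{lem:cover} gives $\sum_i\Gamma_i=O(Kt)$ and $\sum_i|Z_i|\le t/4$. Some level has $Z_i=\emptyset$ and $\Gamma_i\le CK$, where the constant $C$ does not depend on $\eta$ or on the lists.

Choose $\eps=e^{-2CK}/16$. Then $\log(2sD^t)=O(cK)=O(\eta^2\log n)$, so the construction fits. Because $\alpha^3\ge\log n$, we have $K=O(\eta\sqrt{(\log n)/\alpha})=O(\eta s)$, and hence $e^{-s}\le4\eps$. Thus $f_i\ge4\eps$, while Lemma~\ref{lem:trapped} gives $f_i\le3\eps$. This contradiction proves $c=\Omega(\sqrt{\alpha\log n})$.
\end{proof}

\appendix

\section{Further Related Work}\label{sec:related}

Barba et al.~\cite{barba} also give algorithms for $C$-colorable graphs that use $O(Cd)$ colors with $O(dn^{1/d})$ recolorings per update. For arboricity $\alpha$ and polylogarithmic recourse, this gives $O(\alpha\log n/\log\log n)$ colors.

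Implicit colorings were introduced in~\cite{hnw}, with $2^{O(\alpha)}$ colors. Christiansen, Nowicki and Rotenberg~\cite{cnr} reduced this to $O(\alpha^2)$ deterministically and to $O(\alpha\log\alpha)$ with randomization. Ghaffari and Grunau~\cite{gg} reached $O(\alpha)$. Theorem~\ref{thm:lower} shows that explicit colorings with polylogarithmic update time cannot match this for any $\alpha\le2^{(\log n)^{1-\delta}}$.

Brodal and Fagerberg~\cite{bf} analyzed their orientation algorithm by comparing it with an offline sequence of orientations. We use this method in Lemmas~\ref{lem:split} and~\ref{lem:reversals}. Offline strategies based on a recursive division of time were developed by He, Tang and Zeh~\cite{htz}, by Hiken and Wein~\cite{hw}, and in~\cite{loglog}. The offline part of the proof below belongs to this line of work.

\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:split}}

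Recall that $\alpha$ is fixed. The \emph{state} of an edge is one of its two directions, or flat.

\textbf{An offline solution.}
We first show that for any $m$ updates there are states with outdegree at most $\alpha$, flat degree at most $f=O(\log n)$, and $O(m\log n)$ changes in total.

Cut the sequence into blocks of $N$ steps, where $N\in[n^2,2n^2)$ is a power of two, and pad the last block with idle steps. Build a complete binary tree over the steps of each block. For a node $I$, let $m_I$ be the number of updates in $I$, and let $G_I$ consist of the edges that are present after every step of $I$. We assign states to the edges of each $G_I$ from the top down. At the root, we split $G_I$ into $\alpha$ forests and orient each tree towards a root.

Let $J$ be a child of $I$. Then $G_J$ consists of $G_I$ and at most $m_I$ new edges. Let $S$ be the set of endpoints of the new edges. While some vertex outside $S$ is the head of more than $2\alpha$ arcs with tails in $S$, add it to $S$. Since $S$ spans at most $\alpha|S|$ edges, this at most doubles $S$.

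Make all arcs leaving $S$ flat. Then orient the new edges and the arcs inside $S$ afresh, with outdegree at most $\alpha$. All outdegrees remain at most $\alpha$, each flat degree grows by at most $2\alpha$, and $O(m_I)$ edges get a new state.

At each step we use the states of its leaf. Flat degrees are at most $f=2\alpha\log N$. The changes along all tree edges sum to $O(m\log n)$, and each tree edge lies on at most two paths between consecutive leaves. Passing to a new block costs at most $n^2\le N$ further changes, which we charge to the completed block.

\textbf{The algorithm.}
Let $\Delta=2(\alpha+f)(\alpha+3)$. New edges are flat. After each update, apply the following rules as long as possible.
\begin{enumerate}
\item If $v$ has more than $\Delta$ flat edges, direct all of them into $v$.
\item If $u$ has more than $\alpha$ out-arcs, make all of them flat.
\end{enumerate}
When no rule applies, the degree bounds hold.

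\textbf{Analysis.}
Give an edge potential $0$ if its state agrees with the offline solution. If it disagrees, give it potential $1$ if we keep it flat and $\alpha+2$ if we keep it as an arc. Insertions and offline changes add $O(m\log n)$ potential in total.

Suppose Rule~1 changes $s>\Delta$ edges. All but at most $\alpha+f$ of them point into $v$ in the offline solution. The potential therefore falls by at least $s-(\alpha+f)(\alpha+3)\ge s/2$.

Suppose Rule~2 changes $s>\alpha$ arcs. At most $\alpha$ of them agreed with the offline solution. The potential therefore falls by at least $(s-\alpha)(\alpha+1)-\alpha\ge s/(\alpha+1)$.

So the rules terminate and make $O(m\log n)$ changes in total. With lists of flat edges and out-arcs, and a queue of the vertices that violate a bound, each change takes constant time. \qed

\end{document}
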